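\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newenvironment{demo}{\noindent\emph{\textbf{Proof:}}}{\hfill$\square$\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lin}{\mathrm{lin}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\curl}{\operatorname{curl}}
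\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\heading}[1]{\vspace{5mm}\noindent{\bf\underline{#1}}\\[1mm]}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Schr\"odinger equation with a prescribed current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time-dependent current density functional theory rests on the claim that, in the many-body Schr\"odinger equation
\begin{equation}\tag{$\ast$}
i\partial_t\Psi=\sum_n\Big(\tfrac12\big(-i\nabla_n+A(t,x_n)\big)^2+v(t,x_n)\Big)\Psi+\sum_{n<m}w(x_n-x_m)\Psi ,
\end{equation}
a prescribed current is produced by exactly one electromagnetic field. For several particles in the continuum, this claim was supported only by formal Taylor expansions in time. We settle it for positive densities on the torus. Uniqueness holds for all times and existence holds for short times, with no analyticity assumption and with Coulomb interactions and point nuclei allowed. Existence for all times is false in dimensions two and three. We construct a smooth positive density and a smooth current of two non-interacting fermions whose magnetic field collapses onto one flux quantum in finite time. A unitary change of frame turns a motion into a magnetic potential. In the frame carried by the current, the magnetic field is a curvature of the wave function, and the Kohn--Sham problem becomes a Schr\"odinger map equation.
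\end{abstract}

\section{Main results}\label{sec_intro}

This article deals with an inverse problem for $N$ quantum particles on the torus $\TT=(\RR/2\pi\ZZ)^d$, with $d\leq3$. The wave function takes its values in a finite-dimensional spin space and solves
\begin{equation}\label{SE}
i\partial_t\Psi=H(A,v)\Psi,\qquad H(A,v)=\sum_{n=1}^N\Big(\frac12\pi_n^2+v(t,x_n)\Big)+W,\qquad \pi_n=-i\nabla_n+A(t,x_n),
\end{equation}
where $A$ and $v$ are real and $W=\sum_{n<m}w(x_n-x_m)$. The interaction $w\in W^{1,1}(\TT)$ is real and even, and satisfies
\begin{equation}\label{hyp_w}
\forall\varphi\in H^1(\TT),\qquad\int_\TT\big(w^2+|\nabla w|\big)|\varphi|^2\leq C\|\varphi\|_{H^1}^2 .
\end{equation}
By Hardy's inequality, the periodic Coulomb potential in dimension three is allowed. We write $\la\Phi|\Psi\ra_n(x)$ for the integral of $\overline\Phi\cdot\Psi$ over all the variables except $x_n=x$. The density and the current are
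\begin{equation}\label{def_j}
\rho=\sum_n\la\Psi|\Psi\ra_n,\qquad j=\sum_n\Re\la\Psi|\pi_n\Psi\ra_n,\qquad\text{and they satisfy}\qquad\partial_t\rho+\div j=0 .
\end{equation}
Like the fields $E=\partial_tA-\nabla v$ and $B=\curl A=(\partial_kA_l-\partial_lA_k)_{kl}$, they are invariant under the gauge transformations
\begin{equation}\label{gauge}
(\Psi,A,v)\longmapsto\big(e^{-i\sum_n\vartheta(t,x_n)}\Psi,\;A+\nabla\vartheta,\;v+\partial_t\vartheta\big).
\end{equation}
The problem is the following. \emph{Given the initial state and a current $j(t,x)$, is there a field which produces this current, and is it unique?}

A positive answer is the foundation of time-dependent current density functional theory. Uniqueness makes the state a functional of the current. Existence for $w=0$ provides the Kohn--Sham potentials, with which independent particles reproduce the current of interacting ones. Ghosh and Dhara \cite{GD} and Vignale \cite{Vignale} argued by expanding everything in powers of $t$, as Runge and Gross \cite{RG} and van Leeuwen \cite{vL} had done for the density and the scalar potential. These arguments assume that the series converge, and such expansions break down for Coulomb singularities \cite{FLLS}. Tokatly \cite{T09,T11} reformulated the question as the well-posedness of a nonlinear Schr\"odinger equation. He solved it for a single spinless particle and on a lattice \cite{Tlattice}. To our knowledge, the many-body problem in the continuum has remained open.

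For the scalar problem, where $A=0$ and only $\rho$ is prescribed, Lauritsen, Lewin and Oldenburg recently proved existence and uniqueness on the torus. They first treated densities which are analytic in space, with Coulomb interactions and extended nuclei \cite{LLO1,LLO2}, and then developed a Sobolev theory \cite{LLO3}. The current raises an additional difficulty. The unknown $A$ multiplies a derivative of $\Psi$ and, by \eqref{def_j}, it contains a derivative of $\Psi$ itself. The unknown therefore enters the equation at the same order as the Laplacian.

\vspace{3mm}

To reformulate the problem, we borrow a change of frame from the work of Duca and Joly \cite{DJ} on moving domains. They pull the wave function back by a family of diffeomorphisms $h(t)$, through the unitary map
\begin{equation}\label{sharp}
h^\sharp\psi=\sqrt{|\det Dh|}\;\psi\circ h,
\end{equation}
and they show that the motion becomes a magnetic potential proportional to its velocity. We let $h$ be the flow of the prescribed velocity $V=j/\rho$. This is the co-moving frame, which was used at a formal level in \cite{T05,T09}. The magnetic potential seen in this frame is $A-V$, and prescribing the current amounts to asking that $A-V$ be the Berry connection of $\Psi$.

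We use two facts. First, the curvature of this connection, computed directly from \eqref{def_j}, involves only first derivatives of $\Psi$. We gain one derivative on $A$, and this closes the energy estimates. Second, for independent particles the problem becomes a Schr\"odinger map equation in which the motion of the frame is at our disposal. We use this freedom to construct a singularity.

\heading{Uniqueness of the field}
We denote by $\Bc^s$ the Besov space $B^s_{2,\infty}(\TT)$, which contains $H^s(\TT)$. A \emph{strong solution} on a compact interval $I$ is a triple $(\Psi,A,v)$ which solves \eqref{SE} and belongs to
\[
L^\infty\big(I,H^2\times H^1\times L^2\big)\ \cap\ \mathrm{Lip}\big(I,H^1\times H^{1/2}\times\Bc^{-1/2}\big).
\]
In dimension three, the potential of finitely many point nuclei, fixed or moving at bounded speed, has the regularity required of $v$. The solution is \emph{normalized} if $\div A$ does not depend on $t$ and $\int v=0$. This is a choice of gauge.

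\begin{theorem}\label{th_unique}
Assume \eqref{hyp_w}. Consider two normalized strong solutions on an interval $I\ni0$, with the same state $\Psi(0)$ and the same current. If their common density is positive on $I\times\TT$, then the two solutions are equal.
\end{theorem}

The proof also gives a Lipschitz stability estimate, see Proposition \ref{prop_stab}.

We call $(\Psi_0,A_0,v_0)\in H^2\times H^1\times L^2$ a \emph{regular datum} if $H(A_0,v_0)\Psi_0\in H^1$. For example, $\Psi_0$ may be any eigenfunction of $H(A_0,v_0)$. If $A-A_0$ and $v-v_0$ are smooth in $(t,x)$, then the solution issued from $\Psi_0$ is strong by Proposition \ref{prop_linear}, and a smooth gauge transformation normalizes it. Thus, two such driving fields with the same current and a positive density are equal. This is the uniqueness statement of \cite{GD,Vignale}, without analyticity.

\heading{Existence of the field}
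The only compatibility conditions are the obvious ones at the initial time.

\begin{theorem}\label{th_exist}
Assume \eqref{hyp_w} and let $I\ni0$ be a compact interval. Let $\rho_*\in\Cc^2(I,H^2(\TT))$ and $j_*\in\Cc^2(I,H^1(\TT))$ satisfy $\rho_*>0$ and $\partial_t\rho_*+\div j_*=0$. Let $(\Psi_0,A_0,v_0)$ be a regular datum with density $\rho_*(0)$ and current $j_*(0)$.

Then, there are $T>0$ and a unique normalized strong solution on $I\cap[-T,T]$ with $\Psi(0)=\Psi_0$, with density $\rho_*$ and with current $j_*$. If $\Psi_0$ is antisymmetric, so is $\Psi(t)$. If $w=0$ and $\Psi_0$ is a Slater determinant, so is $\Psi(t)$.
\end{theorem}

In particular, the exact Kohn--Sham potentials of a Coulomb system with point nuclei exist.

\begin{coro}\label{coro_KS}
Assume \eqref{hyp_w} and let $(A_0,v_0)\in H^1\times L^2$. Let $\Psi_0$ be an eigenfunction of $H(A_0,v_0)$ of norm one with positive density. Let it evolve by \eqref{SE}, where $A-A_0$ and $v-v_0$ are smooth and vanish for $t\leq0$.

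Then, there are regular data for the non-interacting problem whose state is a Slater determinant, and which have the same initial density and current. For each of them, there is for short times a unique normalized strong solution without interaction which reproduces the density and the current of the interacting system.
\end{coro}

\heading{Concentration of a flux quantum}
For one spinless particle, every smooth current with positive density is produced by an explicit field, for all times. One might expect the same for $N$ particles. This fails already for $N=2$, so that the restriction to short times in Theorem \ref{th_exist} cannot be removed.

\begin{theorem}\label{th_blowup}
Let $d\in\{2,3\}$, $N=2$ and $w=0$. There exist $0<T<T'$ and functions $\rho_*>0$ and $j_*$ of class $\Cc^\infty$ on $[0,T']\times\TT$, with $\partial_t\rho_*+\div j_*=0$, such that the following holds.

On $[0,T)$, they are the density and the current of a smooth normalized solution $(\Psi,A,v)$, where $\Psi$ is a Slater determinant. As $t\to T$, we have
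\[
\|B(t)\|_{L^2}\geq c\,e^{c/\sqrt{T-t}}
\]
for some $c>0$, and $B_{12}(t)$ converges as a distribution to $2\pi\delta(x^1,x^2)$ plus a smooth function. No normalized strong solution on $[0,T]$ starting from $\Psi(0)$ has the current $j_*$.
\end{theorem}

The field collapses onto one Aharonov--Bohm flux quantum, which the density and the current do not detect. The profile is a shrinking harmonic map of degree one, as in the singular Schr\"odinger maps on $\RR^2$ of Merle, Rapha\"el and Rodnianski \cite{MRR} and of Perelman \cite{Perelman}. From these works we borrow the idea of matching this profile with a solution of the linear equation. We do not use their theorems, and we need no stability analysis, because the error of our ansatz is absorbed by a smooth rotation of the frame.

\heading{An application: breakdown of the Kohn--Sham scheme}
The singularity is not a defect of the current itself, since an interacting system can carry the same current through the time $T$.

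\begin{coro}\label{coro_break}
Let $d=3$ and $N=2$. There are a strong antisymmetric solution with Coulomb interaction and a smooth non-interacting datum, whose state is a Slater determinant, with the following properties. The interacting solution has a smooth positive density and a smooth current, and the datum matches them at the initial time. The Kohn--Sham magnetic field issued from this datum blows up at a time interior to the interval of the interacting solution.
\end{coro}

We do not treat densities which vanish, such as those of finite systems in the whole space. We also leave open global existence for $d=1$.

\section{Moving frames and balance laws}\label{sec_frames}

Scalar products are antilinear in the first variable, and $\|\cdot\|$ is the $L^2$ norm. To a vector field $X$ and a function $\varphi$ on $\TT$, we associate the operators
\[
J_A(X)=\frac12\sum_n\big(X(x_n)\cdot\pi_n+\pi_n\cdot X(x_n)\big),\qquad M(\varphi)=\sum_n\varphi(x_n).
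\]
Their expectations in the state $\Psi$ are $\int j\cdot X$ and $\int\rho\varphi$. The next formula is the many-body form of the main identity of \cite{DJ}.

\begin{prop}\label{prop_frame}
Let $h(t)$ be diffeomorphisms of $\TT$ with $\partial_th=V\circ h$, where $V$ is smooth. Let $h^\sharp$ act on each particle by \eqref{sharp}. Then, \eqref{SE} is equivalent to
\begin{equation}\label{eq_frame}
i\partial_t(h^\sharp\Psi)=h^\sharp H\big(A-V,\;v+A\cdot V-\tfrac12|V|^2\big)\Psi .
\end{equation}
\end{prop}
\begin{demo}
For one particle, Jacobi's formula gives $\partial_t(h^\sharp\psi)=h^\sharp(\partial_t+V\cdot\nabla+\frac12\div V)\psi$. Hence $i\partial_t(h^\sharp\Psi)=h^\sharp(H(A,v)-J_0(V))\Psi$. It remains to write $J_0(V)=J_A(V)-M(A\cdot V)$ and to complete the square.
\end{demo}

Set $j_p=\sum_n\Im\la\Psi|\nabla_n\Psi\ra_n$, so that $j=j_p+\rho A$. The frame follows the current, that is $j=\rho V$, exactly when the magnetic potential of \eqref{eq_frame} is the connection $A-V=-j_p/\rho$. When we compute its curvature, the second derivatives of $\Psi$ cancel, as in the Mermin--Ho relation \cite{MH}. We will use this fact in the form
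\begin{equation}\label{eq_curl}
\rho\,B=\curl j-\nabla\rho\wedge A-\curl j_p,\qquad(\curl j_p)_{kl}=2\sum_n\Im\la\partial_{n,k}\Psi|\partial_{n,l}\Psi\ra_n ,
\end{equation}
which does not require $V$ to have a flow. It determines the magnetic field. The electric field is given by the classical balance of forces, as in \cite{Vignale}.

\begin{prop}\label{prop_force}
Set $Q_{kl}=\sum_n\Re\la\pi_{n,k}\Psi|\pi_{n,l}\Psi\ra_n$ and $F=-\sum_n\la\Psi|(\nabla_nW)\Psi\ra_n$. Every strong solution satisfies
\begin{equation}\label{eq_force}
\rho E=\partial_tj-\tfrac14\nabla\Delta\rho+\div Q+Bj-F .
\end{equation}
\end{prop}
\begin{demo}
For a smooth field $X$, we have
\begin{equation}\label{eq_dtj}
\frac{\dd}{\dd t}\int j\cdot X=\int\rho\,\partial_tA\cdot X+2\Re\la-iH\Psi|J_A(X)\Psi\ra .
\end{equation}
When $\Psi$, $A$ and $v$ are smooth, the last term is the expectation of $i[H,J_A(X)]$. Since $[\pi_k,\pi_l]=-iB_{kl}$, it is equal to
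\[
\int\Big(Q:DX-\tfrac14\rho\,\Delta\div X+v\div(\rho X)+(F-Bj)\cdot X\Big).
\]
By Appendix \ref{app_products}, both expressions are continuous in $(\Psi,A,v)\in H^2\times H^1\times L^2$. They are thus equal on this space.
\end{demo}

The last computation of this section explains the construction of Section \ref{sec_blowup}. For two components, equations of this type appear in the hydrodynamics of spinors \cite{Takabayasi,Smoke}.

\begin{prop}\label{prop_map}
Let $\Phi$ be a column of smooth solutions of $i\partial_t\psi=\frac12\pi^2\psi+v\psi$, with total density $\rho=|\Phi|^2>0$ and total current $\rho V$. Then, the projector $P=\Phi\Phi^*/\rho$ satisfies
\begin{equation}\label{eq_map}
i\rho\,(\partial_t+V\cdot\nabla)P=\tfrac12\div\big(\rho\,[P,\nabla P]\big).
\end{equation}
\end{prop}
\begin{demo}
Let $\xi=\Phi/\sqrt\rho$ and $D=\nabla+i(A-V)$. The relations $|\xi|=1$ and $j=\rho V$ give $\xi^*D\xi=0$. Since $h^\sharp\sqrt\rho$ does not depend on $t$, Equation \eqref{eq_frame} becomes
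\[
i(\partial_t+V\cdot\nabla)\xi=-\frac1{2\rho}D\cdot(\rho D\xi)+\tilde v\xi
\]
with $\tilde v$ real. The claim follows from $P=\xi\xi^*$ and $[\nabla P,P]=(D\xi)\xi^*-\xi(D\xi)^*$.
\end{demo}

The potentials have disappeared from \eqref{eq_map}. When $\rho$ is constant and $V=0$, it is the Schr\"odinger map equation with values in a complex projective space.

\section{The Cauchy problem}\label{sec_cauchy}

\subsection{Proof of Theorem \ref{th_unique}: the stability estimate}

We let $\Pi$ be either the identity or the projector $\Pi_K$ on the Fourier modes $|k|\leq K$ of $\TT$. The second case will serve for existence.

Consider two strong solutions $(\Psi,A,v)$ and $(\Psi',A',v')$ on $[0,T]$. Choose $R$ and $L$ such that both satisfy
\begin{gather}
\|\Psi\|_{H^2}+\|A\|_{H^1}+\|v\|+\|E\|_{H^{-1}}\leq R,\qquad\rho\geq1/R,\label{hyp_R}\\
\|\partial_t\Psi\|_{H^1}+\|\partial_tA\|_{H^{1/2}}+\|\partial_tv\|_{\Bc^{-1/2}}\leq L.\label{hyp_L}
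\end{gather}
We set $\delta=\Psi'-\Psi$, $a=A'-A$, $u=v'-v$, $\hat\rho=\Pi(\rho'-\rho)$, $\hat\jmath=\Pi(j'-j)$ and
\[
D=\operatorname*{ess\,sup}_{[0,T]}\big(\|\hat\jmath\|_{H^{1/2}}+\|\partial_t\hat\jmath\|_{H^{-1/2}}+\|\hat\rho\|_{H^{3/2}}+\|\partial_t\hat\rho\|_{H^1}\big),\qquad Y(t)=\|\delta(t)\|_{H^1}+D.
\]

\begin{prop}\label{prop_stab}
Assume that $a$ and $u$ belong to $\Ran\Pi$, that $\div a=0$, that $\int u=0$ and that $D<\infty$. Then, there is $C_R$, independent of $\Pi$, $L$ and $T$, such that
\begin{gather}
\|\delta(t)\|_{H^1}+\|a(t)\|_{H^{1/2}}+\|u(t)\|_{\Bc^{-1/2}}\leq C_R\,e^{C_R(1+L)t}\,Y(0),\label{eq_stab}\\
\|\delta(t)\|^2\leq\|\delta(0)\|^2+C_R\int_0^tY^2.\label{eq_stab2}
\end{gather}
\end{prop}

\begin{demo}
The symbol $\lesssim$ hides constants which depend only on $R$, $N$ and $w$. We use the inequalities of Appendix \ref{app_products} throughout. They show that $\rho$ is bounded in $H^2$, that $j$ is bounded in $H^1$, and that
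\begin{equation}\label{eq_diff}
\|\rho'-\rho\|_{H^1}\lesssim\|\delta\|_{H^1},\qquad\|j'-j\|+\|Q'-Q\|_{L^{3/2}}+\|F'-F\|_{L^1}\lesssim\|\delta\|_{H^1}+\|a\| .
\end{equation}

\smallskip
\emph{Step 1: the magnetic potential.} We have
\[
j'-j=\rho a+\sum_n\Big(\Re\la\delta|\pi_n'(\Psi+\Psi')\ra_n+\nabla\Im\la\Psi|\delta\ra_n\Big).
\]
The first term of the sum is bounded by $C\|\delta\|$ in $L^{3/2}$, and the second one is bounded by $C\|\delta\|$ in $H^{-1}$. We apply $\Pi$ and use Proposition \ref{prop_toeplitz} to get $\|a\|_{H^{-1}}\lesssim\|\delta\|+D$.

Next, the curvature identity \eqref{eq_curl} gives
\[
\Pi(\rho\curl a)=\curl\hat\jmath-\Pi\Big(\curl(j_p'-j_p)+\curl\big((\rho'-\rho)A'\big)+\nabla\rho\wedge a\Big).
\]
The terms in the bracket are products of an $L^2$ factor and an $L^6$ factor. Their $L^{3/2}$ norm is at most $C(\|\delta\|_{H^1}+\|a\|)$. Since $\div a=0$, Proposition \ref{prop_toeplitz} in $H^{-1/2}$ yields $\|a\|_{H^{1/2}}\lesssim Y+\|a\|$. Interpolating $L^2$ between $H^{-1}$ and $H^{1/2}$, we obtain, for every $\varepsilon>0$,
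\begin{equation}\label{eq_a}
\|a\|_{H^{1/2}}\lesssim Y,\qquad\|a\|\leq\varepsilon\|\delta\|_{H^1}+C_{R,\varepsilon}(\|\delta\|+D).
\end{equation}

\smallskip
\emph{Step 2: the electric potential.} The field $e=E'-E=\partial_ta-\nabla u$ belongs to $\Ran\Pi$. By \eqref{eq_force},
\[
\Pi(\rho e)=\partial_t\hat\jmath-\tfrac14\nabla\Delta\hat\rho+\Pi\Big(\div(Q'-Q)+(\curl a)j+B'(j'-j)-(F'-F)-(\rho'-\rho)E'\Big).
\]
By \eqref{eq_diff}, \eqref{eq_a} and \eqref{eq_prod}, the five terms in the bracket are bounded by $CY$ in $H^{-3/2}$, $H^{-1}$, $L^1$, $L^1$ and $\Bc^{-3/2}$ respectively. All these spaces embed in $\Bc^{-3/2}$. Thus, Proposition \ref{prop_toeplitz} gives $\|e\|_{\Bc^{-3/2}}\lesssim Y$. Since $\Delta u=-\div e$ and $\int u=0$, we get
\begin{equation}\label{eq_u}
\|u\|_{\Bc^{-1/2}}\lesssim Y .
\end{equation}

\smallskip
\emph{Step 3: the energy identity.} We denote by $\tilde\Psi$, $\tilde A$, $\tilde\rho$ and $\tilde H$ the half-sums of the corresponding quantities for the two solutions. Then,
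\[
i\partial_t\delta=\tilde H\delta+G\tilde\Psi,\qquad G=H'-H=J_{\tilde A}(a)+M(u).
\]
By \eqref{eq_form}, \eqref{eq_a} and \eqref{eq_u}, the norm of $G$ as a form on $H^1$ is at most $CY$. Hence
\[
\frac{\dd}{\dd t}\|\delta\|^2=2\Im\la\delta|G\tilde\Psi\ra\lesssim Y^2,
\]
which proves \eqref{eq_stab2}. The function $\la\delta|\tilde H\delta\ra$ is Lipschitz in time. Since $\Re\la\partial_t\delta|i\partial_t\delta\ra=0$, we have
\begin{equation}\label{eq_en1}
\frac{\dd}{\dd t}\la\delta|\tilde H\delta\ra=\la\delta|(\partial_t\tilde H)\delta\ra-2\Re\la\partial_t\delta|G\tilde\Psi\ra .
\end{equation}
The last term loses derivatives, and we transform it by means of the constraints. For any fixed $X\in H^1$ and $\varphi\in L^2$ in $\Ran\Pi$, the definitions of $\rho$ and $j$ give
\[
2\Re\big\la\delta\big|\big(J_{\tilde A}(X)+M(\varphi)\big)\tilde\Psi\big\ra=\int\big(\hat\jmath\cdot X+\hat\rho\varphi-\tilde\rho\,a\cdot X\big).
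\]
We differentiate this identity at a time where $\Psi$, $\Psi'$, $A$ and $A'$ are differentiable. We then choose $X=a(t)$ and $\varphi=u(t)$ and insert the result in \eqref{eq_en1}. For the relative energy
\[
\Ec=\la\delta|\tilde H\delta\ra-\frac12\int\tilde\rho|a|^2,
\]
we obtain
\begin{align*}
\frac{\dd\Ec}{\dd t}={}&\la\delta|(\partial_t\tilde H)\delta\ra+2\Re\la\delta|G\,\partial_t\tilde\Psi\ra+\int\Big((\rho'-\rho)\,a\cdot\partial_t\tilde A+\frac12|a|^2\partial_t\tilde\rho\Big)\\
&-\int\big(a\cdot\partial_t\hat\jmath+u\,\partial_t\hat\rho\big).
\end{align*}
Since $\partial_tH=J_A(\partial_tA)+M(\partial_tv)$, the first two terms are at most $CLY^2$ by \eqref{eq_form}. The same is true of the first integral, in which each factor is estimated in $L^3$. The last integral is at most $CYD$. Thus, $\dd\Ec/\dd t\lesssim(1+L)Y^2$.

It remains to see that $\Ec$ is coercive, in spite of its negative term. This is where the derivative gained in Step 1 is needed. By \eqref{eq_garding} and the second bound of \eqref{eq_a}, there is $c>0$ such that
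\[
c\|\delta\|_{H^1}^2-C_R(\|\delta\|^2+D^2)\leq\Ec\leq C_R\|\delta\|_{H^1}^2 .
\]
Together with \eqref{eq_stab2}, this gives $Y(t)^2\lesssim Y(0)^2+(1+L)\int_0^tY^2$. We deduce \eqref{eq_stab} from Gr\"onwall's lemma, \eqref{eq_a} and \eqref{eq_u}.
\end{demo}

\noindent\emph{\textbf{Proof of Theorem \ref{th_unique}:}}
The two densities are equal by the continuity equation. They are continuous on $I\times\TT$, hence bounded from below. The relation $j=j_p+\rho A$ at $t=0$ gives $a(0)=0$, so that $\div a=0$ at all times. We apply Proposition \ref{prop_stab} with $\Pi=\mathrm{id}$ and $Y(0)=0$. Negative times follow from the symmetry
\begin{equation}\label{eq_reverse}
(\Psi,A,v)(t)\longmapsto(\overline\Psi,-A,v)(-t).
\end{equation}
\hfill$\square$

\subsection{Proof of Theorem \ref{th_exist}: the Galerkin scheme}

We keep the Schr\"odinger equation exact and impose only finitely many Fourier modes of the current. We may assume that $\int v_0=0$.

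\smallskip
\emph{Step 1: the approximate problem.} Let $\Pi=\Pi_K$. We look for $A=A_0+b(t)$ and $v=v_0$, with $b(t)\in\Ran\Pi$ and $b(0)=0$, such that $\Pi j=\Pi j_*$. This equality holds at $t=0$. By \eqref{eq_dtj}, it holds at all times if and only if
\begin{equation}\label{eq_galerkin}
\forall X\in\Ran\Pi,\qquad\int\rho\,\partial_tb\cdot X=\int\partial_tj_*\cdot X-2\Re\la-iH\Psi|J_A(X)\Psi\ra .
\end{equation}
As long as $\rho$ is bounded from below, this is an equation $\partial_tb=\Gamma(t,b,\Psi)$ in a finite-dimensional space. The operator $H$ maps $H^2$ to $L^2$ and $H^1$ to $H^{-1}$. The operator $J_A(X)$ maps $H^2$ to $H^1$ and $H^1$ to $L^2$. Therefore, when $b$ and $\|\Psi\|_{H^2}$ are bounded, $\Gamma$ is Lipschitz in $t$, in $b$ and in $\Psi$ for the $H^1$ norm.

Let $b$ vary in a ball of $\Cc^1([-\tau,\tau],\Ran\Pi)$, with $b(0)=0$. By Proposition \ref{prop_linear}, the solution $\Psi_b$ of \eqref{SE} is bounded in $\Cc^0(H^2)\cap\Cc^1(H^1)$. Its density stays bounded from below if $\tau$ is small. Duhamel's formula gives
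\[
\|\Psi_b-\Psi_{b'}\|_{H^1}\leq C\sup|b-b'|\leq C\tau\|b-b'\|_{\Cc^1}.
\]
Hence $b\mapsto\int_0^t\Gamma(\cdot,b,\Psi_b)$ is a contraction of a large ball for small $\tau$. The resulting solution can be continued as long as $b$, $\|\Psi\|_{H^2}$, $\|\partial_t\Psi\|_{H^1}$ and $1/\min\rho$ remain bounded.

We have $\partial_t\Psi\in\Cc^0(H^1)\cap\Cc^1(H^{-1})$ and $J_A(X)\Psi\in\Cc^0(H^1)\cap\Cc^1(L^2)$. Thus, \eqref{eq_galerkin} shows that $b$ is of class $\Cc^2$. The continuity equation gives $\Pi\rho=\Pi\rho_*$.

We now apply \eqref{gauge} with $\vartheta=-\Delta^{-1}\div b$. We obtain a normalized strong solution, still denoted by $(\Psi,A,v)$. It is of class $\Cc^1$ in $H^1\times H^{1/2}\times\Bc^{-1/2}$, and $A-A_0$ and $v-v_0$ belong to $\Ran\Pi$.

Since the datum is regular, the right-hand side of \eqref{eq_galerkin} at $t=0$ is at most $C\|X\|$, uniformly in $K$. Therefore $\partial_tb(0)$ is bounded in $L^2$ and $v(0)-v_0$ is bounded in $H^1$. It follows that
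\begin{equation}\label{eq_M0}
\|\partial_t\Psi(0)\|_{H^1}\leq M_0,
\end{equation}
with $M_0$ independent of $K$.

\smallskip
\emph{Step 2: bounds at a fixed time.} Choose $\varepsilon_0>0$ such that $\|\Psi-\Psi_0\|_{H^{7/4}}\leq\varepsilon_0$ implies $\rho\geq\frac12\min\rho_*(0)$. We claim that the conditions
\begin{equation}\label{eq_boot}
\|\Psi-\Psi_0\|_{H^{7/4}}\leq\varepsilon_0,\qquad\|\partial_t\Psi\|\leq M_0+1
\end{equation}
imply \eqref{hyp_R}, with a constant $R$ independent of $K$.

The first condition bounds $\rho$ in $W^{1,4}$, $j_p$ in $L^4$ and $\curl j_p$ in $L^2$. The equation $\Pi(\rho A)=\Pi(j_*-j_p)$ then bounds $A$ in $L^2$. Applying $\Pi$ to \eqref{eq_curl}, we find $\|A\|_{H^1}\leq C(1+\|A\|_{L^4})$. By interpolation, $A$ is bounded in $H^1$.

Now $Q$ and $F$ are bounded in $L^2$, $Bj$ is bounded in $L^{4/3}$ and $\rho\nabla v_0$ is bounded in $H^{-1}$. We apply $\Pi$ to \eqref{eq_force} and use $\Pi\rho=\Pi\rho_*$ and $\Pi j=\Pi j_*$ in its first two terms. Proposition \ref{prop_toeplitz} bounds $E+\nabla v_0\in\Ran\Pi$ in $H^{-1}$, and hence $v$ in $L^2$. Finally, \eqref{eq_garding} and the second condition of \eqref{eq_boot} bound $\Psi$ in $H^2$.

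\smallskip
\emph{Step 3: a uniform time of existence.} By \eqref{eq_reverse}, it is enough to consider $t\geq0$. Assume that \eqref{eq_boot} and \eqref{hyp_L} hold on $[0,T]$. We apply Proposition \ref{prop_stab} to our solution and to its translate in time by $\epsilon>0$. The regularity of $\rho_*$ and $j_*$ gives $D\leq C\epsilon$. We divide by $\epsilon$, let $\epsilon\to0$ and use \eqref{eq_M0}. With a constant $C_1$ independent of $K$, $L$ and $T$, we get
\begin{gather*}
\|\partial_t\Psi\|_{H^1}+\|\partial_tA\|_{H^{1/2}}+\|\partial_tv\|_{\Bc^{-1/2}}\leq C_1e^{C_1(1+L)t},\\
\|\partial_t\Psi\|^2\leq M_0^2+C_1(1+L)^2t,\qquad\|\Psi-\Psi_0\|_{H^{7/4}}\leq C_1(Lt)^{1/4}.
\end{gather*}
The last inequality is an interpolation between $H^1$ and $H^2$.

The first inequality at $t=0$ shows that \eqref{hyp_L} holds strictly at this time for $L=4C_1$. We fix this value of $L$. We then choose $T$, independent of $K$, so small that the three inequalities above strictly improve \eqref{hyp_L} and \eqref{eq_boot}. These bounds also control the gauge $\vartheta=\int_0^t(v-v_0)$ of Step 1. By continuity, the approximate solutions exist on $[0,T]$ and satisfy \eqref{hyp_R} and \eqref{hyp_L} there.

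\smallskip
\emph{Step 4: the limit.} By Ascoli's theorem, a subsequence converges uniformly in time in $H^{7/4}\times H^{3/4}\times H^{-1}$ as $K\to\infty$. The limit inherits \eqref{hyp_R} and \eqref{hyp_L}. We may pass to the limit in \eqref{SE} in the sense of distributions, and also in the equalities $\Pi_K\rho=\Pi_K\rho_*$ and $\Pi_Kj=\Pi_Kj_*$.

The linear flow preserves antisymmetry and, when $w=0$, it preserves Slater determinants. Both classes are closed in $L^2$. Uniqueness is Theorem \ref{th_unique}. \hfill$\square$

\section{Concentration of a flux quantum}\label{sec_blowup}

This section is devoted to Theorem \ref{th_blowup}. Its notation is independent of Section \ref{sec_cauchy}. We work in dimension two, with time rescaled so that the orbitals solve
\begin{equation}\label{SE1}
i\partial_t\psi=(-i\nabla+A)^2\psi+v\psi .
\end{equation}
The singular time is $t=0$, and the solution is built for $0<t\leq t_0$. The constant $t_0$ is decreased whenever necessary. A function is \emph{flat} on a region if all its derivatives are $O(t^m)$ there, for every $m$.

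\subsection{Equivariant solutions}

We use polar coordinates $(r,\theta)$ and the operator $s=r\partial_r$. We say that $f(t,r)$ is \emph{admissible} if
\[
i\partial_tf=-r^{-2}s^2f+Uf\qquad\text{for some real function }U.
\]
Where $f=\sqrt n\,e^{iS}$ does not vanish, this is equivalent to the conservation law
\begin{equation}\label{eq_cont}
r^2\partial_tn+2s(n\,sS)=0 .
\end{equation}

Let $f_0$ and $f_1$ be admissible, with potentials $U_0$ and $U_1$. Set
\begin{equation}\label{eq_alpha}
\alpha=\frac12-\frac{r^2}2(U_1-U_0),\qquad A=-\alpha\dd\theta,\qquad v=U_0-\frac{\alpha^2}{r^2}.
\end{equation}
Then, $U_k=v+(k-\alpha)^2/r^2$. Thus, both orbitals $\psi_k=f_ke^{ik\theta}$ solve \eqref{SE1}. With $n_k=|f_k|^2$, their total density and current are
\begin{equation}\label{eq_jrad}
\rho=n_0+n_1,\qquad j=\Im\big(\overline{f_0}\partial_rf_0+\overline{f_1}\partial_rf_1\big)\dd r+(n_1-\alpha\rho)\dd\theta .
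\end{equation}

Near the origin, we will take $\rho=1$ and no radial current. For a complex function $Z=X+iY$ of $(t,r)$, we set
\[
\Nc(Z)=ir^2\partial_tZ+s^2Z+\gamma\big((sZ)^2-1\big),\qquad\gamma=-\tanh X,\qquad\sigma=\cosh^{-2}X .
\]

\begin{prop}\label{prop_Z}
Let $n_0=(1+e^{2X})^{-1}$ and $n_1=1-n_0$. Let $f_0=\sqrt{n_0}\,e^{iS_0}$ with $sS_0=-n_1sY$, and let $f_1=e^Zf_0$. Then, $f_0$ and $f_1$ are admissible if and only if $\Nc(Z)$ is real. In this case,
\[
\rho=1\qquad\text{and}\qquad j=\tfrac12\Nc(Z)\dd\theta .
\]
Moreover, for any $Z$,
\begin{equation}\label{eq_ImN}
\sigma\Im\Nc(Z)=s(\sigma\,sY)-2r^2\partial_tn_0 .
\end{equation}
\end{prop}
\begin{demo}
We have $s\log f_0=-n_1sZ$, $s\log f_1=n_0sZ$ and $\gamma=n_0-n_1$. In particular, the radial current vanishes. Define complex potentials by
\[
r^2U_k=ir^2\partial_t\log f_k+s^2\log f_k+(s\log f_k)^2 .
\]
Then, $r^2(U_1-U_0)=\Nc(Z)+\gamma$. Also, $2r^2n_k\Im U_k$ is the left-hand side of \eqref{eq_cont} for $f_k$, so that $n_0\Im U_0+n_1\Im U_1=0$. Hence both potentials are real exactly when $\Nc(Z)$ is real. In this case, \eqref{eq_alpha} gives $n_1-\alpha=\frac12\Nc(Z)$. Finally, \eqref{eq_ImN} follows from $s\sigma=2\gamma\sigma\,sX$ and $2\partial_tn_0=-\sigma\partial_tX$.
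\end{demo}

The equation $\Nc(Z)=0$ is the equivariant form of \eqref{eq_map} in a frame at rest. A real error $\Nc(Z)=r^2\Omega$ is the same equation in a frame which rotates with the angular velocity $\Omega(t,r)$. So we do not have to solve $\Nc(Z)=0$. We only need a singular $Z$ for which $\Omega$ is real and smooth.

\subsection{A solution of the linear equation}

Set $\tau=1/(4t)$ and
\[
\mu=\exp\big(i\tau-(-i\tau)^{1/2}-(-i\tau)^{-1/2}\big),\qquad\lambda=|\mu|=\exp\Big(-\frac{\tau^{1/2}+\tau^{-1/2}}{\sqrt2}\Big),\qquad\ell=\frac{\partial_t\mu}\mu,\qquad y=\frac r\lambda .
\]
The function $\lambda$ will be the radius of the flux tube. It is flat and increasing for small $t$.

Let $\Uc=\{0<t\leq t_0,\ 0\leq r\leq3t^2\}$. On subsets of $\Uc$, we write $\phi=\Oc(\omega)$ when, for all $k$ and $l$, there is $C$ such that
\[
|s^k\partial_t^l\phi|\leq Ct^{-C}\omega .
\]
For instance, $\ell$ and $\log\lambda$ are $\Oc(1)$, and so is $\log r$ on $\{r\geq\lambda\}$.

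\begin{prop}\label{prop_g}
There is a smooth solution $g$ of $i\partial_tg=-r^{-2}(s^2-1)g$ on $\{t>0,\ r>0\}$ with the following properties.
\begin{itemize}
\item[(i)] On $\Uc$, we have $|rg/\mu-1|\leq\frac12$ and
\[
g=\frac\mu r\Big(1-\frac i2\ell r^2(\log y-1)+\Oc(r^4|\log r|)\Big).
\]
\item[(ii)] For $r>0$, the function $g$ extends smoothly to $t=0$. It is flat on $\{t^2\leq r\leq\frac12\}$, and it decreases rapidly with its derivatives as $r\to\infty$.
\item[(iii)] If $g(0,\cdot)\equiv0$, then $\int_{t^2}^\infty|g|^2r\dd r\to0$ as $t\to0$.
\end{itemize}
\end{prop}
\begin{demo}
Let $\Ac$ be the set of functions $e^{i\tau}\Phi(\tau)$, where $\Phi$ is holomorphic for $-\frac\pi4<\arg\tau<\frac{5\pi}4$ and is $O(\min(|\tau|,|\tau|^{-1})^m)$ on closed subsectors, for every $m$. The set $\Ac$ contains $\mu$. It is stable under $\partial_\tau$ and under multiplication by $\tau^{\pm1/2}$ and by $\log\tau$. By the Paley--Wiener theorem, every $\phi\in\Ac$ can be written
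\[
\phi(\tau)=\int_1^\infty e^{i\tau\kappa}\hat\phi(\kappa)\dd\kappa\qquad(\Im\tau\geq0),
\]
where $\hat\phi$ is a Schwartz function supported in $[1,\infty)$.

Let $\beta$ be another Schwartz function supported in $[1,\infty)$, to be chosen below. We define
\begin{equation}\label{def_g}
g=\tau\int_1^\infty e^{i\tau(r^2+\kappa)}\Big(i\pi\sqrt\kappa\,H_1^{(1)}(2\tau r\sqrt\kappa)\,\hat\mu(\kappa)+\frac1{\sqrt\kappa}J_1(2\tau r\sqrt\kappa)\,\beta(\kappa)\Big)\dd\kappa .
\end{equation}
Here $H_1^{(1)}$ and $J_1$ are the Hankel and Bessel functions. Bessel's equation shows that $g$ solves the required equation.

After multiplication by $e^{i\theta}$, the part of \eqref{def_g} containing $J_1$ is the free evolution in $\RR^2$ of a nonzero multiple of $r^{-1}\beta(r^2)e^{i\theta}$. This datum is a Schwartz function which vanishes for $r\leq1$. So this part is smooth for $t\geq0$ and flat for $r\leq1$.

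In the other part, we write $H_1^{(1)}(x)=e^{ix}h(x)$, where $|(x\partial_x)^mh|\leq C_m(x^{-1}+x^{-1/2})$. In the variable $k=\sqrt\kappa\geq1$, the phase is $\tau(r+k)^2$, and its derivative is at least $2\tau(1+r)$. Integrating by parts, we see that this part and all its derivatives are $O(t^m(1+r)^{-m})$ on $\{r\geq t^2\}$, for every $m$. This proves (ii). It also proves (iii), because $g(0,\cdot)\equiv0$ forces $\beta=0$.

We turn to (i). When $\Im\tau>0$, the series of the Bessel functions can be integrated term by term. We obtain
\begin{equation}\label{eq_series}
g=\frac\mu r+\sum_{n\geq0}(b_n+d_n\log r)\,r^{2n+1},
\end{equation}
where $d_0=-\frac i2\partial_t\mu$ and, for a numerical constant $c_0$,
\[
b_0=i\tau\mu+d_0(\log\tau+c_0)+\tau^2\int_1^\infty e^{i\tau\kappa}\big(\beta(\kappa)-\kappa\log\kappa\,\hat\mu(\kappa)\big)\dd\kappa .
\]
By the stability properties of $\Ac$, we can choose $\beta$ so that $b_0$ is any given element of $\Ac$. We take
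\[
b_0=\frac i2(1+\log\lambda)\,\partial_t\mu,
\]
where $\log\lambda$ stands for the holomorphic function $-(\tau^{1/2}+\tau^{-1/2})/\sqrt2$. The equation determines the other coefficients:
\[
d_n=\frac{(-i\partial_t)^nd_0}{4^nn!\,(n+1)!},\qquad b_n=\frac{(-i\partial_t)^n(b_0-h_nd_0)}{4^nn!\,(n+1)!},\qquad h_n=\sum_{m=1}^n\frac{2m+1}{2m(m+1)}\leq n .
\]
For $t>0$ small, $b_0$ and $d_0$ are holomorphic on the disc $|t'-t|\leq2t^2$ and bounded there by $C\lambda(t)t^{-3}$. By Cauchy's inequalities,
\[
|b_n|+|d_n|\leq C\lambda(t)\,t^{-3}\,\frac{(4t^2)^{-n}}{n!}\qquad\text{on }|t'-t|\leq t^2 .
\]
Hence the series \eqref{eq_series} converges near the real axis, and the identity extends to real $\tau$ by continuity. These bounds give the expansion in (i). They also give $|rg/\mu-1|\leq Cr^2t^{-3}|\log r|$, which is small on $\Uc$.
\end{demo}

\subsection{The shrinking core}

We denote by $\Fc_m$ the set of smooth functions of $(t,r^2)$ on $\Uc$ which are $\Oc(t^kr^m)$ for every $k$, and we set $\Fc_\infty=\bigcap_m\Fc_m$. If $\phi\in\Fc_\infty$, then $\phi/r^2$ is flat on $\Uc$ as a function of $(t,x)$. We fix a smooth function $\chi$ which is equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We also write $s^{-1}\phi=\int_0^r\phi\dd r'/r'$.

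\begin{prop}\label{prop_core}
There is a smooth function $\eta=\Oc(r^2)$ of $(t,r^2)$ on $\Uc$ such that $Z_{\mathrm{in}}=\log(r/\mu)+\eta$ satisfies $\Nc(Z_{\mathrm{in}})\in\Fc_\infty$, and such that $Z_{\mathrm{in}}+\log g$ is flat on $\{t^2\leq r\leq3t^2\}$.
\end{prop}
\begin{demo}
For $Z=\log(r/\mu)+\eta$ and $p=s\eta$, we have
\begin{equation}\label{eq_Np}
\Nc(Z)=sp+\gamma(2p+p^2)+ir^2(\partial_t\eta-\ell),\qquad\gamma=-\tanh(\log y+\Re\eta).
\end{equation}
Let $\gamma_0=(1-y^2)/(1+y^2)$ and $\sigma_0=y^2/(1+y^2)^2$. The operator $s+2\gamma_0=\sigma_0^{-1}s\,\sigma_0$ has the right inverse
\begin{equation}\label{eq_volterra}
\mathcal V\phi(t,r)=\int_0^1\frac{\sigma_0(\nu y)}{\sigma_0(y)}\,\phi(t,\nu r)\,\frac{\dd\nu}\nu .
\end{equation}
The quotient in the integral is $\Oc(\nu^{-2})$. Thus, $\mathcal V$ and $s^{-1}$ preserve $\Fc_m$ for $m>2$.

\smallskip
\emph{The first approximation.} The function
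\[
p_c=\mathcal V(i\ell r^2)=\frac{i\ell\lambda^2}2\Big(\frac{(1+y^2)^2}{y^2}\log(1+y^2)-1-y^2\Big)
\]
is smooth in $(t,r^2)$ and is $\Oc(r^2)$. Its leading part for large $y$ is $p_\infty=i\ell r^2(\log y-\frac12)$. The explicit formula shows that $p_c-p_\infty$ and $s^{-1}(p_c-p_\infty)$ are $\Oc(\lambda^2)$.

Set $\eta_\lin=-\log(rg/\mu)$ and $p_\lin=s\eta_\lin$. By Proposition \ref{prop_g}(i),
\[
q:=p_\lin-p_\infty=\Oc(r^4\log^2r).
\]
This matching is the reason for our choice of $b_0$. The equation of $g$ says that \eqref{eq_Np}, with $\gamma$ replaced by $-1$, vanishes for $\eta=\eta_\lin$. Since $(s-2)p_\infty=i\ell r^2$, it reads
\begin{equation}\label{eq_q}
(s-2)q-p_\lin^2+ir^2\partial_t\eta_\lin=0 .
\end{equation}

We set $p_0=p_c+(1-\chi(y))q$, $\eta_0=s^{-1}p_0$ and $Z_0=\log(r/\mu)+\eta_0$. Then, $\eta_0=\Oc(r^2)$ and $\eta_0-\eta_\lin=\Oc(\lambda^2)$. Moreover,
\[
\Nc(Z_0)=(s+2\gamma_0)\big((1-\chi(y))q\big)+2(\gamma-\gamma_0)p_0+\gamma p_0^2+ir^2\partial_t\eta_0 .
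\]
For $r\leq2\lambda$, this is $\Oc(r^4)$. For $r\geq2\lambda$, we subtract \eqref{eq_q} and find
\[
\Nc(Z_0)=2(1+\gamma_0)q+2(\gamma-\gamma_0)p_0+(1+\gamma)p_0^2+(p_\lin^2-p_0^2)+ir^2\partial_t(\eta_0-\eta_\lin).
\]
In this region $\eta_0$ is bounded, so that $1+\gamma_0$ and $1+\gamma$ are $\Oc(\lambda^2/r^2)$ and $\gamma-\gamma_0$ is $\Oc(\lambda^2)$. Each term is therefore $\Oc(\lambda^2r^2)$. In both regions $\Nc(Z_0)=\Oc(\lambda r^3)$, and hence $\Nc(Z_0)\in\Fc_3$.

\smallskip
\emph{The higher orders.} If $\eta=\Oc(r^2)$ and $\phi\in\Fc_m$ with $m\geq3$, then \eqref{eq_Np} shows that
\begin{equation}\label{eq_gain}
\Nc(Z+\phi)-\Nc(Z)-(s+2\gamma_0)s\phi\in\Fc_{m+2}.
\end{equation}
We define $\phi_n=-s^{-1}\mathcal V\Nc(Z_n)$ and $Z_{n+1}=Z_n+\phi_n$. By induction, $\Nc(Z_n)$ and $\phi_n$ belong to $\Fc_{2n+3}$.

Following Borel, we set
\[
Z_{\mathrm{in}}=Z_0+\sum_{n\geq0}\chi(r/\varepsilon_n)\phi_n .
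\]
We take $\varepsilon_n$ so small that the derivatives $s^k\partial_t^l$ of the $n$-th term, for $k+l\leq n$, are bounded by $2^{-n}t^nr^{2n+2}$. Since $(1-\chi(r/\varepsilon_n))\phi_n\in\Fc_\infty$, we have $Z_{\mathrm{in}}-Z_n\in\Fc_{2n+3}$ for every $n$. By \eqref{eq_gain}, $\Nc(Z_{\mathrm{in}})\in\Fc_\infty$.

Finally, $Z_{\mathrm{in}}+\log g=(Z_{\mathrm{in}}-Z_0)+(\eta_0-\eta_\lin)$ is flat for $t^2\leq r\leq3t^2$.
\end{demo}

\subsection{Proof of Theorem \ref{th_blowup}}

\emph{Step 1: gluing the core to the linear solution.} On $\{t^2\leq r\leq\frac12\}$, we define
\[
g_1=\sqrt{1-|g|^2}\,e^{iS},\qquad\text{where}\qquad(1-|g|^2)\,sS=-\Im(\overline g\,sg)\quad\text{and}\quad S(t,\tfrac12)=0 .
\]
The pair $(g,g_1)$ has density $1$ and no radial current. Since $g$ is admissible, so is $g_1$. The functions $g$ and $g_1-1$ are flat. The potential of $g$ is $r^{-2}$ and the potential of $g_1$ is flat. By \eqref{eq_alpha} and \eqref{eq_jrad}, the current of this pair is flat.

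For $t^2\leq r\leq3t^2$, this pair has the form of Proposition \ref{prop_Z} with $Z_{\mathrm{out}}=\log g_1-\log g$. Hence $\Nc(Z_{\mathrm{out}})$ is real. The difference $Z_{\mathrm{out}}-Z_{\mathrm{in}}$ is flat there. Therefore,
\[
Z=\chi(r/t^2)Z_{\mathrm{in}}+\big(1-\chi(r/t^2)\big)Z_{\mathrm{out}}
\]
satisfies $\Nc(Z)\in\Fc_\infty$, and $\Nc(Z)$ is real for $r\geq2t^2$.

We now make $\Nc(Z)$ real everywhere. By \eqref{eq_ImN}, we have to cancel
\[
e(t,r):=\sigma\,sY-2\partial_t\int_0^rn_0\,r'\dd r'=\int_0^r\sigma\Im\Nc(Z)\,\frac{\dd r'}{r'} .
\]
Since $\sigma/\sigma_0$ and its inverse are $\Oc(1)$, Formula \eqref{eq_volterra} shows that $e/\sigma\in\Fc_\infty$. For $r\geq2t^2$, the function $e$ is equal to some $e_\infty(t)$, and $e_\infty/\lambda^2$ is flat. Set $m(t)=\frac12\int_0^te_\infty$. Because $\lambda$ is increasing, $m/\lambda^2$ is flat too.

We first correct $X$. Let $\zeta\in\Cc_c^\infty(1,2)$ with $\int\zeta(r)r\dd r=1$. We add $m(t)t^{-4}\zeta(r/t^2)$ to $n_0$. On the support of this term, $n_0$ is comparable to $\lambda^2t^{-4}$. So $X$ changes by an element of $\Fc_\infty$, and $Z$ does not change for $r\geq2t^2$. The new function $e$ vanishes for $r\geq2t^2$, and we still have $e/\sigma\in\Fc_\infty$.

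We then correct $Y$ by adding
\[
\int_r^{2t^2}\frac e\sigma\,\frac{\dd r'}{r'} .
\]
This term vanishes for $r\geq2t^2$, and it is the sum of a flat function of $t$ and an element of $\Fc_\infty$. After this correction, $e\equiv0$. Thus, $\Nc(Z)$ is real and $\Nc(Z)/r^2$ is flat on $\Uc$ as a function of $(t,x)$.

Proposition \ref{prop_Z} provides an admissible pair $(f_0,f_1)$ on $\Uc$. We choose the constant of integration in $S_0$ so that it coincides with $(g,g_1)$ for $r\geq2t^2$. We extend $f_0$ by $g$ to all $r$, and $f_1$ by $g_1$ to $r\leq\frac12$. On the disc $r\leq\frac12$, the density is $1$ and the current is flat.

For $t>0$, the functions $f_0$, $f_1/r$ and $\alpha/r^2=(n_1-\frac12\Nc(Z))/r^2$ are smooth in $(t,r^2)$, and $f_0(t,0)\neq0$. Hence $\psi_0$, $\psi_1$, $A$ and $v$ are smooth at the origin.

The mass $\int_0^\infty|f_0|^2r\dd r$ is positive and conserved, while $|f_0|\leq1$ on $\Uc$. By Proposition \ref{prop_g}(iii), there is $R_0>\frac12$ such that $g(0,R_0)\neq0$. We also set $R_1=\frac12$. Near $r=R_k$, the function $f_k$ is smooth up to $t=0$ and does not vanish.

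\smallskip
\emph{Step 2: a periodic solution which is equivariant on a large disc.} Let $R=R_0+1$ and $L=4(R+2)$. Choose a smooth odd function $h$ on $\RR$ with $h(L/2-x)=h(x)$, and such that
\[
h(x)=x\ \text{ on }[0,R+1],\qquad h'>0\ \text{ on }[0,L/4),\qquad h(x)=c\cos\big(\sqrt2(x-L/4)\big)\ \text{ near }L/4 .
\]
The function $-(h''+2h)/(2h')$ vanishes near the zeros of $h'$. It is smooth, odd and $L$-periodic. So it is the logarithmic derivative of a positive, even, $L$-periodic function $\omega$, with $\omega=e^{-x^2/2}$ for $|x|\leq R+1$.

Set $v_1=1+\omega''/\omega$. Then, $\omega$ and $h\omega$ are eigenfunctions of $-\partial_x^2+v_1$, with eigenvalues $1$ and $3$. Thus,
\[
\psi_0^\infty=e^{-2it}\omega(x^1)\omega(x^2),\qquad\psi_1^\infty=e^{-4it}\big(h(x^1)+ih(x^2)\big)\omega(x^1)\omega(x^2)
\]
solve \eqref{SE1} on $(\RR/L\ZZ)^2$, with $A=0$ and $v=v_1(x^1)+v_1(x^2)$. The first one never vanishes. For $r\leq R+1$, we have $\psi_k^\infty=e^{-2i(k+1)t}r^ke^{-r^2/2}e^{ik\theta}$.

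\smallskip
\emph{Step 3: closing the solution on the torus.} By \eqref{eq_cont}, the derivative of $\int_0^{R_k}n_k\,r\dd r$ is a flux at $r=R_k$. So this mass is smooth up to $t=0$. We extend $n_k$ beyond $R_k$ as a positive function, smooth up to $t=0$ and equal to $|\psi_k^\infty|^2$ for $r\geq R$.

We add to $n_k$ a bump supported in $(R_k,R)$, with a smooth coefficient vanishing at $t=0$, so that $\int_0^Rn_k\,r\dd r$ does not depend on $t$. Positivity is preserved if $t_0$ is small. By adding a nonnegative bump independent of $t$ to $n_0$ or to $n_1$, we also make the total masses of the two orbitals on the torus equal.

We extend the phase of $f_k$ by solving
\[
2n_k\,sS_k=-\partial_t\int_0^rn_k\,r'\dd r' .
\]
Then, $f_k$ is admissible, and $S_k$ depends only on $t$ for $R\leq r\leq R+1$. We multiply $f_k$ by a phase factor depending smoothly on $t\in[0,t_0]$, so that $f_ke^{ik\theta}=\psi_k^\infty$ on this annulus. By \eqref{eq_alpha} and \eqref{eq_jrad}, these factors only add to the current a rigid rotation $c(t)\rho\,r^2\dd\theta$, with $c$ smooth. Outside the disc $r\leq R$, we continue the orbitals by $\psi_k^\infty$.

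We have obtained a smooth solution on $(0,t_0]\times(\RR/L\ZZ)^2$, with $\div A=0$. The orbitals have the same norm. They are orthogonal, since $\psi_0$ is even and $\psi_1$ is odd. Outside the disc $r\leq\frac14$, everything is smooth up to $t=0$ and one of the orbitals is nonzero at each point. Inside the disc $r\leq\frac12$, the density is $1$ and the current is a flat function plus the rigid rotation. Therefore, $\rho$ and $j$ are smooth on $[0,t_0]\times(\RR/L\ZZ)^2$, and $\rho>0$.

\smallskip
\emph{Step 4: conclusion.} The flux of $B$ through the disc of radius $r$ is $-2\pi\alpha(t,r)$. At $r=\lambda$ we have $X\to0$ as $t\to0$, so that $\alpha(t,\lambda)\to\frac12$. The Cauchy--Schwarz inequality gives $\|B(t)\|\geq c/\lambda(t)$.

Moreover, $\alpha$ is bounded and converges to $1-c(0)r^2$ for $0<r\leq\frac12$. Hence $A$ converges in $L^1$, and $B_{12}$ converges to $-2\pi\delta$ plus a smooth function.

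We rescale the torus and the time, normalize the orbitals, and reverse time by \eqref{eq_reverse}, which changes the sign of the flux. A phase depending only on $t$ gives $\int v=0$. For $d=3$, we take everything independent of $x^3$. The determinant of $\psi_0$ and $\psi_1$ is the required solution on $[0,T)$. We extend $j$ smoothly beyond $T$ and define $\rho$ there by the continuity equation. It stays positive up to some $T'>T$.

By Theorem \ref{th_unique}, a normalized strong solution on $[0,T]$ with the same initial state and current would coincide with ours on $[0,T)$. This is impossible, because its magnetic field would be bounded in $L^2$. \hfill$\square$

\section{Applications to the Kohn--Sham scheme}\label{sec_appli}

\subsection{Existence of the Kohn--Sham potentials}

We prove Corollary \ref{coro_KS}. By Proposition \ref{prop_linear}, the interacting solution is smooth in time with values in $H^2$. Its density and its current are thus smooth in time with values in $H^2$ and $H^1$, and the density stays positive for short times. They satisfy the assumptions of Theorem \ref{th_exist}, which we apply with $w=0$. It only remains to exhibit a regular determinant.

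We use the orbitals of Harriman \cite{Harriman}. Write $\rho$ and $j$ for the initial density and current. Let $\Theta(x^1)$ be a primitive of $2\pi/N$ times the integral of $\rho$ over the other variables. Then, $\Theta'$ belongs to $H^2(\RR/2\pi\ZZ)\subset\Cc^1$. The functions
\[
\varphi_k=\sqrt{\rho/N}\,e^{ik\Theta},\qquad k=1,\dots,N,
\]
all taken with the same spin, are orthonormal and belong to $H^2$. We set
\[
A_{\mathrm{KS}}=\frac j\rho-\frac{N+1}2\nabla\Theta\in H^1,\qquad v_{\mathrm{KS}}=\frac{\Delta\sqrt\rho}{2\sqrt\rho}-\frac12|A_{\mathrm{KS}}|^2\in L^2 .
\]
The determinant of the $\varphi_k$ has density $\rho$ and current $j$. With $A_k=A_{\mathrm{KS}}+k\nabla\Theta$, we compute
\[
\Big(\frac12(-i\nabla+A_{\mathrm{KS}})^2+v_{\mathrm{KS}}\Big)\varphi_k=\frac12\Big(|A_k|^2-|A_{\mathrm{KS}}|^2-\frac i\rho\div(\rho A_k)\Big)\varphi_k .
\]
The right-hand side belongs to $H^1$, because $\div j=-\partial_t\rho$ does. Hence the datum is regular.

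\subsection{Breakdown of the Kohn--Sham potentials}

We prove Corollary \ref{coro_break}. Let $\rho_*$, $j_*$ and $T$ be given by Theorem \ref{th_blowup} with $d=3$. The construction above, applied at the time $T$, gives a smooth determinant $\Phi$ and smooth potentials with density $\rho_*(T)$ and current $j_*(T)$.

Since $\Phi$ vanishes on $\{x_1=x_2\}$, the Coulomb interaction satisfies $|\nabla(W\Phi)|\leq C/|x_1-x_2|$. So $W\Phi\in H^1$, and the datum is also regular for the interacting problem. By Theorem \ref{th_exist}, a strong Coulomb solution carries $(\rho_*,j_*)$ on an interval $[T-\epsilon,T+\epsilon]$.

As the non-interacting datum at the time $T-\epsilon$, we take the value of the solution of Theorem \ref{th_blowup}. By Theorem \ref{th_unique}, its Kohn--Sham field is the one which blows up at the time $T$.

\appendix

\section{Appendix}

\subsection{Sobolev inequalities and products}\label{app_products}

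Write $|\Phi|_n=\la\Phi|\Phi\ra_n^{1/2}$, which is a function on $\TT$. Since $d\leq3$, the Sobolev and Minkowski inequalities give
\[
\big\||\Phi|_n\big\|_{L^p(\TT)}\leq C\|\Phi\|_{H^s(\TT^N)}\qquad\text{for }(p,s)=(3,\tfrac12),\ (4,\tfrac34),\ (6,1),\ (\infty,\tfrac74).
\]
By \eqref{hyp_w}, $W$ maps $H^1$ to $L^2$ and, with $\nabla$ the gradient in all the variables,
\[
\big|\la\Phi|(\nabla_nW)\Psi\ra_n\big|\leq C\big(|\Phi|_n+|\nabla\Phi|_n\big)\big(|\Psi|_n+|\nabla\Psi|_n\big).
\]
If $(A,v)$ is bounded in $H^1\times L^2$, it follows that
\begin{equation}\label{eq_garding}
\big\|\big(H(A,v)+\tfrac12\Delta\big)\Phi\big\|\leq C\|\Phi\|_{H^{7/4}},\qquad\la\Phi|H(A,v)\Phi\ra\geq\tfrac14\|\nabla\Phi\|^2-C\|\Phi\|^2 .
\end{equation}
In particular, $H(A,v)$ is self-adjoint with domain $H^2$.

On $\TT$, we have the embeddings $L^{3/2}\subset H^{-1/2}$, $L^{4/3}\subset H^{-1}$ and $L^1\subset\Bc^{-3/2}$. The product is continuous from $H^1\times H^1$ to $B^{1/2}_{2,1}$, see \cite[Chapter 2]{BCD}. The latter space embeds in $H^{1/2}$ and its dual is $\Bc^{-1/2}$. We deduce the product laws
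\begin{equation}\label{eq_prod}
H^1\cdot H^{-1/2}\subset H^{-1},\qquad H^1\cdot H^{-1}\subset\Bc^{-3/2}.
\end{equation}
The first one follows by duality. For the second one, write $\varphi\div X=\div(\varphi X)-X\cdot\nabla\varphi$ with $X\in L^2$.

By expanding in an orthonormal basis with respect to the other variables, we also get
\[
\|\la\Phi|\Psi\ra_n\|_{B^{1/2}_{2,1}}\leq C\|\Phi\|_{H^1}\|\Psi\|_{H^1}.
\]
Hence, for $A$ bounded in $H^1$,
\begin{equation}\label{eq_form}
\big|\big\la\Phi\big|\big(J_A(X)+M(\varphi)\big)\Psi\big\ra\big|\leq C\big(\|X\|_{H^{1/2}}+\|\varphi\|_{\Bc^{-1/2}}\big)\|\Phi\|_{H^1}\|\Psi\|_{H^1}.
\end{equation}

\subsection{The linear flow}

We use the following theorem of Kato \cite{Kato}, see also \cite{Kisynski}. Let $H(t)$ be self-adjoint on a fixed domain $\mathcal D$, and of class $\Cc^1$ as an operator from $\mathcal D$ to $L^2$. Then, it generates a unitary propagator which is strongly continuous on $\mathcal D$. Its norm on $\mathcal D$ is controlled by the $\Cc^1$ norm of $H$ and by the equivalence of the graph norms.

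\begin{prop}\label{prop_linear}
Let $(\Psi_0,A_0,v_0)$ be a regular datum, and let $A-A_0$ and $v-v_0$ belong to $\Cc^1(I,\Cc^\infty(\TT))$. Then, the solution of \eqref{SE} issued from $\Psi_0$ belongs to
\[
\Cc^0(I,H^2)\cap\Cc^1(I,H^1)\cap\Cc^2(I,H^{-1}),
\]
with bounds which are uniform on bounded sets of potentials. In the setting of Corollary \ref{coro_KS}, it belongs to $\Cc^\infty(I,H^2)$.
\end{prop}
\begin{demo}
The propagator acts on $L^2$ and on $H^2$, hence on $H^1$ by interpolation and on $H^{-2}$ by duality. The derivative $\partial_t\Psi$ solves the same equation with the source $(\partial_tH)\Psi$. The operator $\partial_tH$ is of first order, and it maps $H^2$ to $H^1$ and $H^1$ to $L^2$. Since $\partial_t\Psi(0)\in H^1$, Duhamel's formula gives the first claim.

In the second case, $\Psi$ is stationary for $t\leq0$. The function $\partial_t^{m+1}\Psi$ solves the equation with a source made of first order operators applied to $\Psi,\dots,\partial_t^m\Psi$. Assume that $\partial_t^m\Psi\in\Cc^0(H^1)$ and that the lower derivatives are in $\Cc^0(H^2)$. Duhamel's formula gives $\partial_t^{m+1}\Psi\in\Cc^0(L^2)$. The equation then gives $\partial_t^m\Psi\in\Cc^0(H^2)$, and a second use of Duhamel's formula gives $\partial_t^{m+1}\Psi\in\Cc^0(H^1)$. We conclude by induction.
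\end{demo}

\subsection{Truncated multiplication operators}

\begin{prop}\label{prop_toeplitz}
Let $\Pi$ be the identity or one of the projectors $\Pi_K$. Assume that $\rho\geq1/R$ and $\|\rho\|_{W^{1,4}}\leq R$. Then, for $|s|\leq1$,
\[
\forall e\in\Ran\Pi,\qquad\|e\|_{H^s}\leq C_R\|\Pi(\rho e)\|_{H^s},
\]
with $C_R$ independent of $\Pi$. If moreover $\|\rho\|_{H^2}\leq R$, the same holds in $H^s$ for $|s|\leq2$ and in $\Bc^s$ for $|s|<2$.
\end{prop}
\begin{demo}
The operator $S=\Pi\rho\Pi$ is self-adjoint and at least $1/R$ on $\Pi L^2$. This settles the case $s=0$. Since $\Pi$ commutes with derivatives,
\[
\|[\partial,S]e\|\leq C\|\rho\|_{W^{1,4}}\|e\|_{H^{3/4}},\qquad\|[\partial^2,S]e\|\leq C\|\rho\|_{H^2}\|e\|_{H^{7/4}}.
\]
These terms are of lower order, and we absorb them by interpolation to get the cases $s=1$ and $s=2$. The operator $S^{-1}\Pi$ is self-adjoint, so the cases $s=-1$ and $s=-2$ follow by duality. Real interpolation gives the remaining ones.
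\end{demo}

\end{document}
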